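\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{\Large \bf Thermal Leptogenesis above the Gravitino Bound\\
in an Extended NMSSM Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Gravitino overproduction can limit the reheating temperature of the Universe
to a few times $10^5$ GeV, far below what canonical thermal leptogenesis
needs. We show that the extended NMSSM of Ma, Sahu and Sarkar can raise this
limit by a factor of $5\times10^5$. The mass of its extra singlet $S$ is
placed between those of two right-handed neutrinos whose seesaw contributions
cancel by holomorphy. The CP asymmetry of $S$ then reaches $6\%$ with no mass
degeneracy, and its late decay both creates the baryon asymmetry and dilutes
the gravitinos. A Universe reheated to $10^{11}$ GeV is left with the
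gravitino abundance of one reheated to $2\times10^5$ GeV. With the
Davidson-Ibarra asymmetry the latter temperature cannot be lower than
$3\times10^8$ GeV.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The renormalizable interactions of the standard model (SM) leave the
neutrinos massless, in conflict with oscillation data. The simplest remedy is
the dimension-5 operator~\cite{w79}, which in supersymmetry is the
superpotential term $(L_\alpha\phi_2)(L_\beta\phi_2)$. Here $L_\alpha$ are
the lepton doublets and $\phi_{1,2}$ the two Higgs doublets. In the seesaw
mechanism~\cite{seesaw} it comes from heavy singlets $N_j$ with masses $M_j$
and Yukawa couplings $h_{\alpha j}$. Writing $h_j$ for a column vector in
flavor space,
\be
m_\nu=-v^2\sum_j \frac{h_jh_j^T}{M_j}\,,\qquad
v=\langle\phi_2\rangle\simeq174\ {\rm GeV}.
\label{seesaw}
\ee
The decays of the same singlets can produce a lepton asymmetry~\cite{fy86},
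which sphalerons~\cite{kr85} turn into the observed ratio of baryon number to
entropy, $Y_B=8.7\times10^{-11}$~\cite{planck}.

For hierarchical singlets the Davidson-Ibarra (DI) bound~\cite{di02} requires
a reheating temperature $T_h$ of order $10^9$ GeV or more. Gravitinos,
however, are produced in proportion to $T_h$, and this gives an upper limit
$T_h<T_{\max}$. Nucleosynthesis requires
$T_{\max}=2\times10^5$ to $3\times10^6$ GeV for unstable gravitinos of mass
$m_{3/2}=0.3$ to $3$ TeV (Table 2 of Ref.~\cite{kkmy}; see Ref.~\cite{kkmt}
for an update).

Two kinds of solution have been studied. The first lowers the scale of
leptogenesis, by a resonance~\cite{resonant}, by cancellations in
Eq.~(\ref{seesaw})~\cite{hlnps,rst}, by late decays~\cite{racker}, or with a
singlet scalar~\cite{portal}. Some of these schemes reach the electroweak
scale. They do not relax the condition $T_h<T_{\max}$. The proposal of Ma,
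Sahu and Sarkar (MSS)~\cite{mss} is of this kind. It adds to the Next to
Minimal Supersymmetric Standard Model (NMSSM) a singlet $S$, which is produced
through the NMSSM singlet $\chi$ and decays through a small mixing with the
$N_j$.

The second kind dilutes the gravitinos by a late release of entropy. Its
success is measured by $T_{\rm eff}$, the reheating temperature that would
give the same gravitino abundance without dilution. Hamaguchi, Murayama and
Yanagida~\cite{hmy} found $T_{\rm eff}=2\times10^6$ to $2\times10^7$ GeV from
the decay of a sneutrino condensate of Planckian amplitude. For light stable
gravitinos a separate source of entropy suffices~\cite{light}. The closest
work to ours is that of Barenboim and Vives~\cite{bv}. They proposed that one
long-lived thermal singlet should supply both the entropy and the baryon
asymmetry, and noted that it could be an extra singlet mixing with the $N_j$.
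They used the hierarchical CP asymmetry. Because the baryons are diluted as
well~\cite{dilution}, this implies $T_{\rm eff}\geq3\times10^8$ GeV, as we
show below.

In this paper we reach $T_{\rm eff}=(1\mbox{--}2)\times10^5$ GeV for
$T_h=10^{10}$--$10^{11}$ GeV, using only the fields and interactions of the
MSS model and thermal production. We borrow the mass texture of Raidal,
Strumia and Turzy\'nski~\cite{rst}, but place $S$ {\em between} the two
right-handed neutrinos of that texture. Their contributions then cancel in the
neutrino mass and do not cancel in the CP asymmetry. The lighter of the two
causes no washout, because it has disappeared long before $S$ decays.

Section II derives the limits that the DI bound places on the MSS mechanism
and on dilution. Section III presents the model, and Section IV its CP
asymmetry. In Section V we bound the solutions of the Boltzmann equations
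analytically and obtain the allowed reheating temperatures. Section VI
concludes.

\section{Canonical leptogenesis, DI bound and dilution}
\noindent
Let a singlet superfield $S$ of mass $M_S$ couple to $L\phi_2$ with Yukawa
vector $y$, in the basis where all singlet masses are diagonal and positive.
Its fermionic and scalar components have the same width and the same one-loop
CP asymmetry~\cite{crv},
\be
\Gamma_S=\frac{y^\dagger y}{4\pi}M_S\,,\qquad
\epsilon_S=-\frac{1}{8\pi}\sum_j
\frac{{\rm Im}[(y^\dagger h_j)^2]}{y^\dagger y}\,
\frac{M_S}{M_j}\,\Phi\!\left(\frac{M_j^2}{M_S^2}\right),
\label{eps}
\ee
where
\be
\Phi(x)=\frac{2x}{x-1}+x\ln\left(1+\frac1x\right),\qquad
\Phi(\infty)=3,\qquad\Phi(0)=0 .
\label{Phi}
\ee
This holds for either ordering of $M_j$ and $M_S$, away from degeneracy.

If $M_S\ll M_j$ for all $j$, then $\Phi=3$ and the sum in Eq.~(\ref{eps})
reproduces Eq.~(\ref{seesaw}). The contribution of $S$ itself to $m_\nu$ may
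be included, since it adds a real number to $y^\dagger m_\nu y^*$. Hence
\be
|\epsilon_S|=\frac{3M_S}{8\pi v^2}
\frac{|{\rm Im}(y^\dagger m_\nu y^*)|}{y^\dagger y}
\leq\frac{3M_Sm_3}{8\pi v^2}=2.0\times10^{-16}\,\frac{M_S}{\rm GeV}\,,
\label{DI}
\ee
where $m_3=0.05$ eV is the largest neutrino mass. This is the DI
bound~\cite{di02}. It holds however small $y$ is.

We write the abundance of $S$ before its decay as $Y_S=n_S/s=wY_0$. With
Maxwell-Boltzmann statistics, four states and $g_*=240$,
\be
Y_0=\frac{90}{\pi^4g_*}=3.85\times10^{-3},\qquad
w_{eq}(z)=\tfrac12z^2K_2(z),\qquad z=M_S/T .
\ee
Thermal production after instantaneous reheating gives
$w\leq w_{eq}(M_S/T_h)\leq1$. Suppose that the comoving entropy later grows by
a factor $\Delta\geq1$, and that a fraction $\zeta\leq1$ of the decays takes
place while sphalerons are active. Then, without washout,
\be
|Y_B|=\frac{c\,|\epsilon_S|\,\zeta\,Y_S}{\Delta}\,,\qquad
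T_{\rm eff}=\frac{T_h}{\Delta}\,,
\label{YB}
\ee
where the conversion factor obeys $12/37\leq c\leq28/79$~\cite{ht}. The
observed $Y_B$ therefore requires
\be
\Delta\leq1.6\times10^7\,|\epsilon_S|\,w .
\label{ceiling}
\ee

Equations (\ref{DI}) and (\ref{ceiling}) have two consequences. First,
$\Delta\geq1$ gives $|\epsilon_S|\geq6\times10^{-8}$ and
$M_S\geq3\times10^8$ GeV. In Ref.~\cite{mss} the value $\epsilon_S=10^{-7}$
was taken as an input, and the range $M_S=10^3$--$10^8$ GeV was found to be
allowed. This range is not available in the hierarchical limit used there.
Second, $z\,w_{eq}(z)$ has the maximum value $1.02$, at $z\simeq1.9$. Thus
$M_Sw\leq1.02\,T_h$, and
\be
T_{\rm eff}\geq3\times10^8\ {\rm GeV}
\label{floor}
\ee
for any $M_S$ and any amount of dilution. To do better we need an asymmetry
that is large both in absolute terms and in comparison with Eq.~(\ref{DI}).

\section{The model for thermal leptogenesis above the gravitino bound}
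\noindent
The singlets of the MSS model are three right-handed neutrinos, which we call
$N_1$, $N$ and $\bar N$, together with $S$ and $\chi$. The parity $(-1)^L$ is
exact. A second parity $Z_2'$, under which only $S$ is odd, is broken softly.
Besides the usual Yukawa couplings and Higgs mass term, we take
\begin{align}
W={}&\left[\lambda\,(n^TL)N+(\bar h^TL)\bar N+(h_1^TL)N_1\right]\phi_2
+MN\bar N+\tfrac12\mu N^2+\tfrac12M_1N_1^2\nonumber\\
&+\tfrac12M_SS^2+(dN+\bar d\bar N)S
+\tfrac12M_\chi\chi^2+\beta\chi\phi_1\phi_2+\tfrac12f\chi S^2 .
\label{W}
\end{align}
Here $n$ is a unit vector in flavor space, and $\lambda$ and all the masses
$M,\mu,M_1,M_S,M_\chi$ are real and positive. Every term appears in the
superpotential of Ref.~\cite{mss}. The couplings $\chi^3$ and $\chi N_iN_j$
are taken to be no larger than $\beta$ and play no role. The $Z_2'$-breaking
masses $d$ and $\bar d$ will be below 1 GeV, so $S$ contributes negligibly to
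the neutrino masses.

Inverting the singlet mass matrix gives
\be
m_\nu=-v^2\left[\frac{h_1h_1^T}{M_1}
+\frac{\lambda}{M}\left(n\bar h^T+\bar hn^T\right)
-\frac{\mu}{M^2}\bar h\bar h^T\right].
\label{mnu}
\ee
There is no term of order $\lambda^2$, even for $\mu\sim M$. This is the
texture of Ref.~\cite{rst}, and it is protected by holomorphy. Assign $U(1)$
charge $+1$ to $L$ and $\bar N$, and charge $-1$ to $l^c$ and $N$. As
spurions, $\mu$, $h_1$ and $\bar h$ then have charges $+2$, $-1$ and $-2$,
while $\lambda$ and $M$ are neutral. The coefficient of $(L\phi_2)^2$ has
charge $-2$. It is holomorphic, and regular at $\mu=0$, so it cannot be built
from $\lambda$, $M$ and $\mu$ alone at any loop order. Supersymmetry breaking
adds a loop contribution which, by dimensional analysis, is at most of order
$\lambda^2v^2m_{\rm soft}/(16\pi^2M^2)$ up to logarithms. For
$m_{\rm soft}=3$ TeV this is below $10^{-6}$ eV in our main example, and of
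order $10^{-3}$ eV at the lowest scale we consider.

Any light neutrino mass matrix can be reproduced. We shall have
$|\bar h|/\lambda\lesssim10^{-4}$, so the last term in Eq.~(\ref{mnu}) only
shifts $n$ slightly and may be dropped. Choose $n$ to solve the quadratic
equation
\be
n^T\,{\rm adj}(m_\nu)\,n=0 .
\label{adj}
\ee
This says that $m_\nu$, restricted to the plane of vectors $p$ with $n^Tp=0$,
has rank at most one. The restriction fixes $h_1$ up to a multiple of $n$, and
we choose $n^\dagger h_1=0$. The rest of $m_\nu$ vanishes on the plane, so it
has the form $n\bar h^T+\bar hn^T$, which fixes $\bar h$. We take a solution
with $h_1$ of ordinary seesaw size and $M_1\gtrsim M$, so that $N_1$ is short
lived.

If the soft terms are generated above $M$, a large $\lambda$ induces slepton
mixing proportional to $n_\alpha^*n_\beta$~\cite{rst}. This mixing vanishes
when $n$ points along $\tau$, in which case Eq.~(\ref{adj}) becomes
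$\sum_jU_{\tau j}^2/m_j=0$ in terms of the lepton mixing matrix $U$. The data
allow this. For example, $m_j=(5,10,50)$ meV and
$|U_{\tau j}|^2=(0.16,0.35,0.49)$ give terms of modulus 32, 35 and 10
eV$^{-1}$, which sum to zero for suitable Majorana phases.

Neglecting $\bar h$, the fields $N$ and $\bar N$ form two Majorana states
$N_\pm$ with
\be
M_+M_-=M^2,\qquad M_+-M_-=\mu ,
\ee
\be
h_+=\lambda\sqrt{\frac{M_+}{M_++M_-}}\;n\,,\qquad
h_-=i\lambda\sqrt{\frac{M_-}{M_++M_-}}\;n\,.
\label{hpm}
\ee
Let $d_\pm$ be the $Z_2'$-breaking masses in this basis. To first order, the
mass eigenstate $S$ has a component $\vartheta_j$ along $N_j$ that satisfies
$M_j\vartheta_j+d_j=M_S\vartheta_j^*$. Hence
\be
\vartheta_j=-\frac{M_jd_j+M_Sd_j^*}{M_j^2-M_S^2}\,,\qquad
y=\sum_{j=\pm}\vartheta_jh_j\equiv|y|\,e^{i\delta}\,n .
\label{y}
\ee
Both $|y|$ and $\delta$ can be chosen freely through the $d_j$. A tiny $|y|$
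is technically natural, since $Z_2'$ is restored when it vanishes.

\section{Lepton asymmetry and upper bound on $T_h$}
\noindent
We insert Eqs.~(\ref{hpm}) and (\ref{y}) into Eq.~(\ref{eps}). The $N_1$ term
vanishes because $n^\dagger h_1=0$, and we find
\be
\epsilon_S=\frac{\lambda^2\sin2\delta}{8\pi}\,\frac{M_S}{M_++M_-}
\left[\Phi\!\left(\frac{M_+^2}{M_S^2}\right)
-\Phi\!\left(\frac{M_-^2}{M_S^2}\right)\right].
\label{epsS}
\ee
Neither the light neutrino masses nor $|y|$ appear.

If $S$ is the lightest singlet, as in Refs.~\cite{rst,mss}, both values of
$\Phi$ are close to 3 and they nearly cancel. For $(M_-,M_+)=(2,4)M_S$ one
gets $|\epsilon_S|\leq3.0\times10^{-3}\lambda^2$, and for $(10,20)M_S$ only
$1.5\times10^{-5}\lambda^2$. We choose instead
\be
M_-=M_S/R,\qquad M_+=RM_S,\qquad R>1,
\ee
which corresponds to $M=M_S$ and $\mu=(R-1/R)M_S$. Then
\be
\epsilon_S=\frac{\lambda^2\sin2\delta}{8\pi}
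\left\{\frac{2R}{R^2-1}+\frac{R}{R^2+1}
\left[R^2\ln\left(1+\frac1{R^2}\right)-\frac{\ln(1+R^2)}{R^2}\right]\right\}.
\label{epsR}
\ee
The expression in braces equals $1.529$ for $R=2$ and $0.296$ for $R=10$, and
it tends to $3/R$. The largest asymmetries are therefore
\be
|\epsilon_S|=0.0608\,\lambda^2\quad(R=2),\qquad
|\epsilon_S|=0.0118\,\lambda^2\quad(R=10).
\ee
The mass splittings are much larger than the widths, so no resonance is
involved. We take $M_\chi>M_S$, which closes $S\to N_-\chi$. Three-body decays
into $N_-$ are corrections of relative order $\lambda^2/16\pi^2$.

Leptogenesis from a singlet that is not the lightest is
known~\cite{dibari}. It normally requires the lighter state to couple weakly
to the flavor that carries the asymmetry. Here $N_-$ couples strongly to
exactly that flavor, and the ordering is viable only because $S$ decays at
$T\ll M_-$.

According to Eq.~(\ref{ceiling}), an asymmetry of $0.06$ leaves room for
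$\Delta$ up to $10^6$. The upper bound on the reheating temperature then
becomes $T_h<\Delta\,T_{\max}$. We now show that the decay of $S$ itself
supplies about half of this maximal dilution.

\section{Analytic estimation of the baryon asymmetry}
\subsection{Production and decay of $S$}
\noindent
As in Ref.~\cite{mss}, $S$ is produced in the decays of $\chi$. The relevant
widths are (see the Appendix)
\be
\Gamma(\chi\to SS)=\frac{f^2M_\chi}{16\pi}\sqrt{1-\frac{4M_S^2}{M_\chi^2}}\,,
\qquad\Gamma(\chi\to\phi_1\phi_2)=\frac{\beta^2M_\chi}{4\pi}\,.
\label{widths}
\ee
Let $H_R(T)=1.66\,g_*^{1/2}T^2/M_{pl}$ be the expansion rate due to radiation,
with $M_{pl}=1.22\times10^{19}$ GeV. We choose
\be
M_\chi=10M_S,\qquad K\equiv\frac{\Gamma(\chi\to SS)}{H_R(M_\chi)}=2,\qquad
\beta=5f,\qquad T_h\geq2.5M_S .
\label{choice}
\ee
This means $f^2=2.6\times10^3M_\chi/M_{pl}$, so $f\simeq0.009$ for
$M_S=4\times10^{10}$ GeV. The Higgs channel is a hundred times faster than the
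$SS$ channel and keeps $\chi$ in equilibrium. With $x=M_\chi/T$, the
momentum-integrated Boltzmann equation is
\be
\frac{dw}{dx}=Kx^3K_1(x)\left[1-\frac{w^2}{w_{eq}^2(x/10)}\right].
\label{boltzS}
\ee
It includes the depletion of $S$ by $SS\to\chi$. Annihilation through an
off-shell $\chi$ has $\sigma v\sim f^2\beta^2/(8\pi M_\chi^2)$. Its rate is
below $10^{-3}H_R$ at $T\sim M_S$, and we neglect it.

After decoupling, $S$ becomes nonrelativistic and dominates the Universe. We
define its decay temperature by $\Gamma_S=H_R(T_d)$, with $g_*=106.75$. For
$M_S=4\times10^{10}$ GeV and $T_d=300$ GeV one needs $|y|=6\times10^{-12}$,
that is $d_\pm\sim0.3$ GeV. The decay obeys
\be
\dot\rho_S+3H\rho_S=-\Gamma_S\rho_S,\qquad
\dot n_{B-L}+3Hn_{B-L}=-\epsilon_S\Gamma_S\frac{\rho_S}{M_S}
-\Gamma_Wn_{B-L},
\label{boltzL}
\ee
where $\Gamma_W$ is the washout rate. We choose the sign of $\delta$ so that
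$Y_B>0$. The entropy increase from a dominant relic was computed by Scherrer
and Turner~\cite{st}. For $\Delta\gg1$ it is
\be
\Delta=1.83\,g_*^{1/4}\frac{M_SY_S}{\sqrt{M_{pl}\Gamma_S}}
=1.42\,\frac{M_SY_S}{T_d}\,.
\label{Delta}
\ee

\subsection{Solution of the Boltzmann equations}
\noindent
{\it Abundance of $S$.} By Eq.~(\ref{choice}), production starts at $x\leq4$,
and we assume only that $w(4)\geq0$. For $4\leq x\leq9$ we have
$w_{eq}\geq w_1\equiv w_{eq}(0.9)=0.842$. Replacing $w_{eq}$ by $w_1$ lowers
the right side of Eq.~(\ref{boltzS}) and makes it separable, so
\be
w(9)\geq w_1\tanh(I/w_1),\qquad I=K\int_4^9x^3K_1(x)\,dx .
\ee
For $x\geq9$ we drop the production term and obtain
\be
\frac1{w(\infty)}\leq\frac1{w(9)}+J,\qquad
J=K\int_9^\infty\frac{x^3K_1(x)}{w_{eq}^2(x/10)}\,dx .
\ee
The Appendix shows that $I\geq2.18$ and $J\leq0.212$. Thus $w(9)\geq0.832$ and
$w(\infty)\geq0.70$. Equation (\ref{Delta}) then gives
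\be
\Delta\geq3.83\times10^{-3}\,\frac{M_S}{T_d}\,.
\label{Deltamin}
\ee

{\it Washout.} The total pressure lies between $0$ and $\rho/3$, so
$1/2\leq Ht\leq2/3$. Also $H\geq H_R(T)$. The fraction of decays that occur
above $T_W=10^4$ GeV is therefore at most $\frac23(T_d/T_W)^2<10^{-3}$.

Below $T_W$ we have $M_-/T\geq500$ in all the cases considered, and inverse
decays are absent. The $\Delta L=2$ amplitude from $N_\pm$ exchange at squared
energy $\hat s$ is proportional to
\be
\sum_{j=\pm}\frac{(n^\dagger h_j)^2M_j}{M_j^2-\hat s}
=-\frac{\lambda^2\mu\,\hat s}{(M_+^2-\hat s)(M_-^2-\hat s)}\,,
\ee
which vanishes at low energy. We add the term $m_3/v^2$ and set
$\hat s\sim30T^2$. The total coefficient is then
$\kappa\lesssim4\times10^{-15}$ GeV$^{-1}$. Since
$\Gamma_W\lesssim\kappa^2T^3$, we find
$\int\Gamma_Wdt\lesssim\kappa^2T_WM_{pl}<10^{-5}$. Washout is negligible.

The earlier decays of $N_1$ and $N_\pm$ are also unimportant. Their CP
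asymmetries vanish for $\bar h=0$, because $h_1$ is orthogonal to $n$ and
$(h_-^\dagger h_+)^2$ is real. They are thus of order
$\lambda|\bar h|/8\pi\lesssim10^{-3}|\epsilon_S|$, and their products are
diluted by the same $\Delta$.

{\it Conversion to baryons.} Sphalerons freeze out at about 132
GeV~\cite{drt}. At $T_*=140$ GeV their rate is about $10^3$ times its
freeze-out value, so they are in equilibrium for $T\geq T_*$. We need a lower
bound on the fraction of $S$ that has decayed by then.

Let $u=\Gamma_St$ and let $a(t)$ be the scale factor. The radiation density
satisfies $d(\rho_Ra^4)/dt\geq\Gamma_S\rho_Sa^4$, and
$\rho_Sa^3\propto e^{-u}$. From $Ht<1$ we have $a(t')/a(t)\geq t'/t$ for
$t'<t$. Therefore
\be
\frac{\rho_R}{\rho_S}\geq\Gamma_S\int_0^te^{\Gamma_S(t-t')}\,\frac{t'}{t}\,dt'
=\frac{e^u-1-u}{u}\,.
\ee
Using $H_R^2(T)=H^2\rho_R/(\rho_R+\rho_S)$ and $H\geq\Gamma_S/2u$, we get
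\be
\left(\frac{T}{T_d}\right)^4\geq\frac1{4u^2}\left(1-\frac{u}{e^u-1}\right).
\label{Tu}
\ee
If this guarantees $T\geq T_*$ at $u=u_*$, then $\zeta\geq1-e^{-u_*}$. Later
decays add asymmetry of the same sign. We can take $u_*=1.85$ for $T_d=300$
GeV, and $u_*=0.16$ for $T_d=150$ GeV.

The abundance $Y_S$ cancels between Eqs.~(\ref{YB}) and (\ref{Delta}). With
$c\geq12/37$ we arrive at
\be
Y_B\geq0.228\,|\epsilon_S|\left(1-e^{-u_*}\right)\frac{T_d}{M_S}\,.
\label{YBmin}
\ee
Whenever the right side exceeds the observed value, the latter is obtained by
reducing $|\sin2\delta|$. This does not change $\Delta$.

\subsection{Gravitino abundance and allowed reheating temperatures}
\noindent
Gravitinos made near $T_h$ are diluted by the full factor $\Delta$. Those made
while $S$ is heating the plasma, at a temperature $T>T_d$, are suppressed by
$(T_d/T)^2$ from the faster expansion and by $(T_d/T)^5$ from the entropy
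still to be released. This stage adds only $O(T_d)$ to $T_{\rm eff}$, which is
negligible.

A dominant $S$ population could also emit gravitinos directly. The soft term
$\frac12B_SM_S\tilde S^2$ shifts the scalar masses to $M_S\pm|B_S|/2$. We
assume $|B_S|<2m_{3/2}$, which closes the transitions within the
supermultiplet. Gravitino emission in $S\to L\phi_2$ is suppressed by
$M_S^2/M_{pl}^2$ and is harmless. Hence $T_{\rm eff}=T_h/\Delta$, as in
Eq.~(\ref{YB}).

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc|cc|cc}
\hline\hline
 &~$R$~&~$|\epsilon_S|$~&~$M_S$~&~$T_d$~&~$Y_B\geq$~&~$\Delta\geq$~
 &~$T_h$~&~$T_{\rm eff}\leq$~\\ \hline
A&2&0.0608&$4\times10^{10}$&300&$8.8\times10^{-11}$&$5.1\times10^5$
 &$1.0\times10^{11}$&$2.0\times10^5$\\
B&10&0.0118&$7.5\times10^{9}$&300&$9.1\times10^{-11}$&$9.5\times10^4$
 &$1.9\times10^{10}$&$2.0\times10^5$\\
C&2&0.0608&$3.5\times10^{9}$&150&$8.8\times10^{-11}$&$8.9\times10^4$
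 &$8.8\times10^{9}$&$1.0\times10^5$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Three parameter sets with $\lambda=|\sin2\delta|=1$, from
Eqs.~(\ref{epsR}), (\ref{Deltamin}) and (\ref{YBmin}). Masses and temperatures
are in GeV. The last two columns are for $T_h=2.5M_S$. For any higher $T_h$
the bounds on $Y_B$ and $\Delta$ are the same.}
\label{tab}
\end{table}

Table~\ref{tab} gives three examples. Set A has the largest dilution. Set B
has a factor of ten between successive singlet masses. Set C has the lowest
$T_{\rm eff}$.

Lower reheating temperatures follow from set A by scaling. For
$10^7\ {\rm GeV}\leq M_S\leq4\times10^{10}$ GeV, take
$\lambda^2=M_S/(4\times10^{10}\ {\rm GeV})$ and $T_h=2.5M_S$, with $T_d$
fixed. The bounds on $Y_B$ and $T_{\rm eff}$ do not change. This gives our
main result. If the standard gravitino limit is
$T_{\max}\geq2\times10^5$ GeV, then for every reheating temperature in the
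range
\be
3\times10^7\ {\rm GeV}\leq T_h\leq5\times10^5\;T_{\max}
\label{main}
\ee
the model has parameters that produce the observed baryon asymmetry and
respect that limit.

With the values of Ref.~\cite{kkmy}, the nucleosynthesis limit on $T_h$ rises
to $10^{11}$--$10^{12}$ GeV for $m_{3/2}=0.3$--$3$ TeV. For $m_{3/2}=10$ TeV
it rises from $2\times10^9$ GeV to about $10^{15}$ GeV.

For a light stable gravitino the limit can disappear, by the argument of
Ref.~\cite{light}. The yield before dilution cannot exceed the equilibrium
value $1.7\times10^{-3}$, and the dark matter density requires
$m_{3/2}Y_{3/2}\leq4.4\times10^{-10}$ GeV. In set A this holds for any $T_h$
if $m_{3/2}\lesssim130$ MeV. Below about 10 MeV, production by superpartner
decays depends on the spectrum, and we make no claim.

The inequalities above refer to the equations as written, which involve the
usual approximations. These are one-loop asymmetries, instantaneous reheating,
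Maxwell-Boltzmann distributions in kinetic equilibrium, and a gravitino yield
linear in $T_h$. We expect them to affect $T_{\rm eff}$ by some tens of
percent. Sets A and B meet the most severe entry of Ref.~\cite{kkmy} to this
accuracy, and set C meets it with a margin of two. The decays of $S$ also
inject superpartners until $u\simeq30$, or $T\simeq T_d/8$. Neutralino
freeze-out is therefore standard for masses up to about $3T_d$, and it must be
recomputed for heavier neutralinos.

\section{Conclusions}
\noindent
With $S$ much lighter than the right-handed neutrinos, the MSS model remains
subject to the DI bound, and no amount of dilution brings $T_{\rm eff}$ below
$3\times10^8$ GeV. The same model works when $S$ lies between two right-handed
neutrinos whose seesaw contributions cancel by holomorphy. The CP asymmetry
then reaches several percent without degeneracy, and the late decay of $S$
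relaxes the gravitino bound on the reheating temperature by a factor of
$5\times10^5$.

The resulting $T_{\rm eff}$ is more than three orders of magnitude below the
limit (\ref{floor}) for the hierarchical thermal scenario of Ref.~\cite{bv}.
It is at least ten times lower than the value quoted for sneutrino
domination~\cite{hmy}, and no condensate is needed. The model does not lower
the mass scale of leptogenesis beyond existing schemes, and for TeV gravitinos
it raises the bound on $T_h$ without removing it. Some bound is unavoidable:
since $|\epsilon_S|\leq1$, Eq.~(\ref{ceiling}) shows that leptogenesis from
the decay of a single thermal singlet multiplet cannot exceed our dilution by
more than a factor of about 30.

\appendix
\section{Reaction density and integrals}
\noindent
Let $r=M_S/M_\chi$. The fermion in $\chi$ decays into the fermion in $S$ and
either of its two real scalars, with Yukawa coupling $f/\sqrt2$. The two widths
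are $(f^2M_\chi/32\pi)\sqrt{1-4r^2}\,(1\pm2r)$. Their sum gives
Eq.~(\ref{widths}), and supersymmetry gives the same width to the scalars in
$\chi$. The reaction density of the four states is
\be
\gamma=\frac2{\pi^2}M_\chi^2\,T\,K_1(x)\,\Gamma(\chi\to SS).
\ee
Each decay makes two $S$ quanta, so
$sH_Rx\,dY_S/dx=2\gamma\,[1-(Y_S/Y_S^{eq})^2]$. With $sY_0=4T^3/\pi^2$ this is
Eq.~(\ref{boltzS}).

For the integrals we use the tabulated values $K_2(0.9)=2.079$,
$K_2(4)=1.740\times10^{-2}$, $K_2(9)=6.28\times10^{-5}$ and
$K_1(9)=5.36\times10^{-5}$. The identity $(x^2K_2)'=-x^2K_1$ gives
\be
I\geq4K\left[16K_2(4)-81K_2(9)\right]\geq1.09\,K .
\ee
The same identity and $K_1\leq K_2$ show that $e^zw_{eq}(z)$ increases. Hence
$w_{eq}(x/10)\geq w_1e^{-(x-9)/10}$ for $x\geq9$. Since $\sqrt x\,e^xK_1(x)$
decreases, in the same range
\be
x^3K_1(x)\leq9^3K_1(9)\left(\frac x9\right)^{5/2}e^{-(x-9)}
\leq0.0392\,e^{-13(x-9)/18}.
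\ee
Therefore
\be
J\leq\frac{0.0392\,K}{w_1^2\,(13/18-1/5)}\leq0.106\,K .
\ee
Setting $K=2$ gives the bounds used in Section V.

\end{document}
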